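\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathbb J}
\newcommand{\LL}{\mathbb L}
\newcommand{\Leb}{\mathrm{Leb}}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Sample Path Large Deviations for Regularly Varying L\'evy Processes without the Bounded-Away Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rhee, Blanchet and Zwart found sharp asymptotics for the probability that a scaled L\'evy process with regularly varying jumps lies in a set $A$ of paths, provided that $A$ is bounded away from all cheaper step functions. We replace this hypothesis by finitely many inequalities for Minkowski-type codimensions of $A$, and show that these are the weakest possible. For a class of sets that includes convex bodies and their complements, they are necessary and sufficient for the asymptotics to hold for all processes with given tail indices. The same is true for every Borel set if the asymptotics must survive perturbations of the size of the typical fluctuations. When the inequalities fail, we identify the decay exponent and, for tail indices above two, the exact asymptotics. Applications are given to truncated sums at integer levels and to critical corridors.
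\end{abstract}

\section{Introduction}

This paper determines how far the geometric hypothesis in the large deviations theorem of \citet{RBZ} can be weakened, and what happens beyond that point. Let $X$ be a centered L\'evy process whose L\'evy measure $\nu$ has regularly varying right and left tails with indices $-\alpha,-\beta<-1$, and put $\bar X_n(t)=X(nt)/n$ for $t\in[0,1]$. Say that a step function with $j$ upward and $k$ downward jumps has \emph{type} $(j,k)$ and cost $\I(j,k)=(\alpha-1)j+(\beta-1)k$. Their theorem states that
\begin{equation}\label{rbz}
C_{j,k}(A^\circ)-o(1)\le\frac{\P(\bar X_n\in A)}{(n\nu[n,\infty))^j(n\nu(-\infty,-n])^k}\le C_{j,k}(\bar A)+o(1)
\end{equation}
for an explicit measure $C_{j,k}$, provided that $A$ is bounded away from the step functions of every other type of cost at most $\I(j,k)$. They also show that this hypothesis cannot simply be deleted. It fails at critical parameter values, for instance when a corridor can only just be traversed with a given number of jumps.

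Pathwise results for heavy tails go back to \citet{Pinelis}; see also \citet{HLMS}, \citet{LRR} and, on the logarithmic scale, \citet{Borovkov}. Results of the form \eqref{rbz} are now available for other scalings and for point processes \citep{BD,DTW}, for dynamical systems \citep{WR}, and under multivariate hidden regular variation \citep{BLWZ}. All of these extensions keep a bounded-away hypothesis. Critical events have been studied one model at a time. \citet{Chak} treats truncated sums at integer multiples of the threshold and leaves a range of indices open, \citet{CB} treat censored sums, and \citet{BM} treat a half-loaded two-server queue. In these works an additional big jump competes with ordinary fluctuations. We describe this competition for general sets.

The fluctuations of $\bar X_n$ have order $n^{-\kappa}$, where $\kappa=1-1/\min(\alpha,\beta,2)$. Suppose that the step functions of type $(l,m)$ within distance $s$ of $A$ have volume about $s^{\theta_{l,m}}$. They should then contribute about $n^{-\I(l,m)-\kappa\theta_{l,m}}$ to the probability. This suggests the condition
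\begin{equation}\label{introH}
\I(l,m)+\kappa\,\theta_{l,m}>\I(j,k)\quad\text{for all }(l,m)\ne(j,k)\text{ with }\I(l,m)\le\I(j,k).
\end{equation}
Bounded-away sets are the extreme case $\theta_{l,m}=\infty$. Theorem~\ref{thm:suff} shows that \eqref{introH} implies \eqref{rbz}, and Theorem~\ref{thm:nec} gives the converse. The right notion of volume depends on the class of processes. We identify it for arbitrary regularly varying tails, and also for L\'evy measures with a well-behaved density.

When \eqref{introH} fails, Theorem~\ref{thm:ldp} shows that the decay exponent becomes $\inf\{\I(l,m)+\kappa\theta_{l,m}\}$. For $\alpha,\beta>2$, Theorem~\ref{thm:exact} gives exact asymptotics for convex bodies in any position. The results are proved for all $\alpha,\beta>0$ and all power scalings above the fluctuation scale, except where stated. Section~\ref{sec:limits} describes what they do not cover.

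Truncation combined with an exponential inequality is classical \citep{Nagaev}. So is the idea of combining a Gaussian term with large jumps \citep{Pinelis,Roz}. What we add is the codimension criterion, the argument that controls all intermediate jump sizes by finitely many codimensions, the converse, and the removal of boundary terms in the Gaussian approximation.

Section~\ref{sec:codim} defines the codimensions, and Section~\ref{sec:main} states the main results. Section~\ref{sec:impl} covers random walks, conditional limits and logarithmic asymptotics. Proofs are in Section~\ref{sec:proofs} and applications in Section~\ref{sec:app}. Appendix~A records two known inequalities.

\section{Codimensions}\label{sec:codim}

Fix $\alpha,\beta>0$ and let $\tau=\min(\alpha,\beta,2)$. A L\'evy process $X$ with L\'evy measure $\nu$ is \emph{admissible} if $\nu[x,\infty)$ and $\nu(-\infty,-x]$ are regularly varying with indices $-\alpha$ and $-\beta$, and $\E X(1)=0$ in case $\tau>1$. Spectrally positive processes are included by taking $\beta=\infty$ and using only types $(l,0)$. Fix $\rho>1/\tau$ and put
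\begin{gather*}
\bar X_n(t)=n^{-\rho}X(nt),\qquad \kappa=\rho-1/\tau,\qquad \I(l,m)=(\rho\alpha-1)l+(\rho\beta-1)m,\\
\nu_n=n\nu(n^\rho\,\cdot),\qquad p_n=\nu_n[1,\infty),\qquad q_n=\nu_n(-\infty,-1].
\end{gather*}
The introduction describes the case $\rho=1$. We have $p_n^lq_n^m=n^{-\I(l,m)+o(1)}$ and
\begin{equation}\label{ka}
\kappa(\alpha l+\beta m)\le\I(l,m).
\end{equation}
Some statements use the following condition, which holds if $\nu$ has a density that is regularly varying at $\pm\infty$.
\begin{itemize}
\item[(D)] Outside a bounded set, $\nu$ has a density $g$ with $xg(x)\asymp\nu[x,\infty)$ and $xg(-x)\asymp\nu(-\infty,-x]$ as $x\to\infty$.
\end{itemize}

Let $\D$ be the space of RCLL paths on $[0,1]$ that vanish at $0$, with the Borel $\sigma$-algebra of the $J_1$ topology, and let $\|\cdot\|$ be the supremum norm. For a Borel set $A$ and $s>0$, put
\[
A^s=\{\xi:\|\xi-\xi'\|<s\text{ for some }\xi'\in A\},\qquad A^{-s}=((A^c)^s)^c .
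\]
These sets are analytic or co-analytic, hence universally measurable. Put $\bar A=\bigcap_sA^s$ and $A^\circ=\bigcup_sA^{-s}$. Both lie between the $J_1$ interior and the $J_1$ closure of $A$, so our bounds imply their $J_1$ versions. For a path $\xi$, let $\xi^{>s}$ be the step function formed by its jumps of modulus greater than $s$.

For $x\in(0,\infty)^l\times(-\infty,0)^m$ and $u\in(0,1)^{l+m}$, write
\[
\zeta_{x,u}=\sum_rx_r1_{[u_r,1]},\qquad w(x)=\prod_{r\le l}x_r^{-\alpha}\prod_{r>l}|x_r|^{-\beta},
\]
and define
\[
\mu_n^{l,m}(F)=\frac1{l!\,m!}\int\Leb\{u:\zeta_{x,u}\in F\}\prod_r\nu_n(dx_r).
\]
Define $C_{l,m}$ in the same way, with $\nu_n$ replaced by the measure whose tails are exactly $x^{-\alpha}$ and $x^{-\beta}$. For type $(0,0)$ both are the unit mass at the zero path. We write $\mu_n^{l,m}(F;s)$ and $C_{l,m}(F;s)$ when the integral is restricted to $\min_r|x_r|>s$.

\begin{definition}
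Let
\[
v_{l,m}(s)=C_{l,m}(A^s;s),\qquad v^*_{l,m}(s)=\sup_{\min_r|x_r|>s}w(x)\,\Leb\{u:\zeta_{x,u}\in A^s\}.
\]
With $\log0=-\infty$, the \emph{codimensions} of $A$ are
\begin{equation}\label{codim}
\theta_{l,m}(A)=\liminf_{s\downarrow0}\frac{\log v_{l,m}(s)}{\log s},\qquad
\theta^*_{l,m}(A)=\liminf_{s\downarrow0}\frac{\log v^*_{l,m}(s)}{\log s}.
\end{equation}
\end{definition}

Thus $\theta$ counts constraints on jump sizes and jump times, while $\theta^*$ counts only constraints on times. The second notion is needed because regular variation allows $\nu$ to have atoms at favorable sizes. We have $-\alpha l-\beta m\le\theta^*_{l,m}\le\theta_{l,m}\le\infty$; the middle inequality follows from Lemma~\ref{lem:vol} applied to exact power tails.

\begin{definition}
A Borel set $A$ satisfies the \emph{cone condition} if there are $c\in\mathbb R$ and a continuous $h\in\D$ such that, for all sufficiently small $\lambda>0$,
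\[
(1+c\lambda)A+\lambda h\subseteq A^{-4\lambda}.
\]
\end{definition}

By a \emph{convex body} we mean a convex Borel set that contains a $\|\cdot\|$-ball, say of radius $r$, about a continuous path $h_0$. It satisfies the cone condition with $c=-4/r$ and $h=4h_0/r$, and its complement does so with the opposite signs. Another example is $\{\Phi\ge a\}$, where $a>0$ and $\Phi$ is measurable, Lipschitz and positively homogeneous; take $h=0$ and $c$ large. The cone condition says nothing about the position of $A$ relative to the step functions.

\section{Sample-Path Large Deviations}\label{sec:main}

\subsection{The Optimal Condition}

Fix a type and let $\gamma$ be its cost. Let $\J$ consist either of this type alone or of all types of cost $\gamma$. Put
\[
\LL=\{(l,m)\notin\J:\I(l,m)\le\gamma\},\qquad R_n=\sum_{(j,k)\in\J}p_n^jq_n^k .
\]
The set $\LL$ is finite. Consider the conditions
\begin{align}
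\I(l,m)+\kappa\,\theta^*_{l,m}(A)&>\gamma\quad\text{for all }(l,m)\in\LL,\tag{H$^*$}\\
\I(l,m)+\kappa\,\theta_{l,m}(A)&>\gamma\quad\text{for all }(l,m)\in\LL.\tag{H}
\end{align}

\begin{theorem}\label{thm:suff}
Let $X$ be admissible and $A$ Borel. Assume either \emph{(H$^*$)}, or \emph{(H)} and \emph{(D)}. Then $C_{j,k}(\bar A)<\infty$ for $(j,k)\in\J$. Moreover, there is $\epsilon>0$ such that, with $s_n=n^{-\kappa+\epsilon}$,
\begin{align*}
\P(\bar X_n\in A)\ge\P(\bar X_n\in A^{-s_n})&\ge\sum_{(j,k)\in\J}C_{j,k}(A^\circ)\,p_n^jq_n^k-o(R_n),\\
\P(\bar X_n\in A)\le\P(\bar X_n\in A^{s_n})&\le\sum_{(j,k)\in\J}C_{j,k}(\bar A)\,p_n^jq_n^k+o(R_n).
\end{align*}
\end{theorem}

If $A$ is bounded away, in the $J_1$ metric, from the step functions with types in $\LL$, then the volumes $v^*_{l,m}(s)$ for these types vanish for small $s$, and (H$^*$) holds. This recovers the bounded-away statements in Theorems 3.2, 3.4 and 3.5 of \citet{RBZ}. The next theorem shows that when our condition fails, even the order of magnitude can be wrong.

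\begin{theorem}\label{thm:nec}
For every Borel set $A$, the following are equivalent.
\begin{itemize}
\item[(i)] Condition \emph{(H$^*$)} holds.
\item[(ii)] $\P(\bar X_n\in A^{s_n})=O(R_n)$ for every admissible $X$ and every sequence $s_n=n^{-\kappa+o(1)}$.
\end{itemize}
If $\tau>1$ and $A$ satisfies the cone condition, they are also equivalent to:
\begin{itemize}
\item[(iii)] $\P(\bar X_n\in A)=O(R_n)$ for every admissible $X$.
\end{itemize}
The same equivalences hold with \emph{(H)} in place of \emph{(H$^*$)} if $X$ ranges over the admissible processes that satisfy \emph{(D)}.
\end{theorem}

\subsection{Exact Asymptotics beyond the Condition}

Let $\alpha,\beta>2$ and $\sigma^2=\mathrm{Var}\,X(1)$, and let $B$ be a standard Brownian motion independent of $X$. For $\epsilon>0$ put
\[
\eta_n=n^{-\kappa-\epsilon},\qquad r_n=n^{-\kappa-2\epsilon},\qquad W_n=\bar X_n^{>r_n}+\sigma n^{-\kappa}B .
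\]

\begin{theorem}\label{thm:exact}
Let $X$ be admissible with $\alpha,\beta>2$. Let $\epsilon>0$ be sufficiently small and let $M>0$.
\begin{itemize}
\item[(a)] Uniformly over all Borel sets $A$,
\[
\P(W_n\in A^{-\eta_n})-O(n^{-M})\le\P(\bar X_n\in A)\le\P(W_n\in A^{\eta_n})+O(n^{-M}).
\]
\item[(b)] Suppose that $\nu$ has a regularly varying density near $\pm\infty$ and that $A$ satisfies the cone condition. Then
\[
\P(\bar X_n\in A)=(1+o(1))\,\P(W_n\in A)+O(n^{-M}).
\]
Consequently, for some $N=N(M,\epsilon)$,
\[
\P(\bar X_n\in A)=(1+o(1))\sum_{l+m\le N}\int\P(\zeta+\sigma n^{-\kappa}B\in A)\,\mu_n^{l,m}(d\zeta;r_n)+O(n^{-M}).
\]
\end{itemize}
\end{theorem}

The lower bound in Theorem~\ref{thm:suff} is proved without using (H$^*$) or (H). So the term $O(n^{-M})$ is negligible for large $M$ as soon as $C_{l,m}(A^\circ)>0$ for some type. For two-sided processes this holds for every convex body, since a continuous path can be approximated uniformly by step functions.

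\section{Implications}\label{sec:impl}

\subsection{Random Walks}

Let $S_k$ be a random walk whose step distribution $\nu$ satisfies the tail and centering assumptions of Section~\ref{sec:codim}, and put $\bar S_n(t)=n^{-\rho}S_{\lfloor nt\rfloor}$. Let $\tilde S_n$ be obtained from $\bar S_n$ by moving the $i$th jump to an independent uniform time in $((i-1)/n,i/n)$.

For $\bar S_n$ itself, neighborhoods must allow small changes of time. Extend paths as constants beyond time $1$. Let $A^{(s)}$ consist of the paths $\xi$ such that $\|\xi-\xi'\circ\psi\|<s$ for some $\xi'\in A$ and some continuous, strictly increasing $\psi$ with $\psi(0)=0$, $\psi(1)\ge1$ and $\sup_t|\psi(t)-t|\le s^{1/\kappa}$.

\begin{theorem}\label{thm:rw}
Theorems~\ref{thm:suff} and~\ref{thm:exact} hold with $\tilde S_n$ in place of $\bar X_n$. (In the last display of Theorem~\ref{thm:exact}, the jump times are then restricted to distinct intervals $((i-1)/n,i/n)$.) The bounds on $\P(\bar X_n\in A)$ in Theorem~\ref{thm:suff} hold for $\P(\bar S_n\in A)$ if $\bar A$, $A^\circ$ and the codimensions are defined through the neighborhoods $A^{(s)}$.
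\end{theorem}

\subsection{Conditional Limit Theorem}

\begin{corollary}
Assume the hypotheses of Theorem~\ref{thm:suff} with $\J=\{(j,k)\}$, and suppose that $C_{j,k}(A^\circ)=C_{j,k}(\bar A)>0$. Then the law of $\bar X_n$ given $\bar X_n\in A$ converges weakly in the $J_1$ topology to $C_{j,k}(\,\cdot\cap A)/C_{j,k}(A)$.
\end{corollary}

\begin{proof}
The hypotheses pass to subsets of $A$. Apply Theorem~\ref{thm:suff} to $A$ and to $A\cap F$ for $J_1$-closed $F$, and use the portmanteau theorem.
\end{proof}

\subsection{Logarithmic Asymptotics}

Put $I(A)=\inf_{l,m}\{\I(l,m)+\kappa\theta_{l,m}(A)\}$, and define $I^*(A)$ in the same way from $\theta^*$.

\begin{theorem}\label{thm:ldp}
Let $X$ be admissible and $A$ Borel. Then
\[
\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{\log n}\le-I^*(A).
\]
If \emph{(D)} holds, then
\[
\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A^{n^{-\kappa+\epsilon}})}{\log n}=-I(A).
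\]
If in addition $\tau>1$ and $A$ satisfies the cone condition, then
\[
\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{\log n}=-I(A).
\]
This last $\limsup$ is a limit if $I(A)$ is attained at a type for which the first $\liminf$ in \eqref{codim} is a limit.
\end{theorem}

No compactness is needed. The theorem also explains the counterexample to the full large deviation principle in Section~4.4 of \citet{RBZ}. That set contains no step function with fewer than two jumps. However, a single upward jump of order $\log(1/s)$ comes within distance $s$ of it, so $\theta_{1,0}=0$.

\subsection{Limits of the Results}\label{sec:limits}

The converse statements need either a thickening of $A$ or some regularity. For $A=\{0\}$ we have $\theta_{0,0}=0$, although $\P(\bar X_n\in A)$ is exponentially small. In fact, no formula involving only $A$ and $\nu$ can give the exponent of every closed convex set. Take $A=\{\xi\ge0\}$. For a symmetric compound Poisson process with continuous jump law, the probability has order $n^{-1/2}$ by Sparre Andersen's theorem. It becomes zero when a Brownian motion is added.

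Theorem~\ref{thm:nec} concerns a class of processes. It does not decide the case of equality in (H) for an individual process. When (H) fails, we obtain exact constants only for $\alpha,\beta>2$.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary Lemmas}

Constants $C$ do not depend on $n$, $s$ or $t$. Write $J_n^t=\bar X_n^{>t}$. This compound Poisson process is independent of $\bar X_n-J_n^t$, and
\begin{equation}\label{poisson}
\P(J_n^t\in F)=e^{-\nu_n(|x|>t)}\sum_{l,m}\mu_n^{l,m}(F;t).
\end{equation}
Let $\sigma_0^2$ be the Gaussian coefficient of $X$ and put $V(y)=\sigma_0^2+\int(|z|\wedge y)^2\nu(dz)$. Removing from $X$ the jumps of modulus greater than $y$ leaves $b(y)t+Y(t)$, where $Y$ is a centered L\'evy process with jumps bounded by $y$ and $\mathrm{Var}\,Y(1)\le V(y)$. We have $\nu(|z|>y)\le V(y)/y^2$. By Karamata's theorem, and the centering when $\tau>1$,
\begin{equation}\label{kar}
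V(y)/y^2+|b(y)|/y\le y^{-\tau+o(1)}\qquad(y\to\infty).
\end{equation}

\begin{lemma}\label{lem:dec}
Let $0<\epsilon<\kappa$, $M>0$ and $s_n=n^{-\kappa+\epsilon}$. Then $\nu_n(|x|>s_n)\to0$. For every sufficiently large $N$, the event
\[
G_n=\{J_n^{s_n}\text{ has at most $N$ jumps and }\|\bar X_n-J_n^{s_n}\|\le Ns_n\}
\]
has probability $1-O(n^{-M})$.
\end{lemma}

\begin{proof}
Take $y=n^\rho s_n=n^{1/\tau+\epsilon}$ and $d=\epsilon\tau/2$. For large $n$, the left side of \eqref{kar} is at most $n^{-1-d}$. Hence $n|b(y)|\le y$, and the number of jumps of $J_n^{s_n}$ is Poisson with mean at most $n^{-d}$. For $\lambda=d\log n/y$,
\[
\log\E e^{\pm\lambda Y(n)}\le nV(y)y^{-2}e^{\lambda y}\le1 .
\]
Doob's inequality gives $\P(\sup_{t\le n}|Y(t)|>(N-1)y)\le2e\,n^{-d(N-1)}$.
\end{proof}

From now on, either $\vartheta_{l,m}=\theta^*_{l,m}(A)$, or (D) holds and $\vartheta_{l,m}=\theta_{l,m}(A)$.

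\begin{lemma}\label{lem:vol}
Let $\theta<\vartheta_{l,m}$ be real and let $S<\infty$. For all large $n$ and all $s\in[n^{-\kappa},S]$,
\[
\mu_n^{l,m}(A^s;s)\le Cs^\theta p_n^lq_n^m .
\]
\end{lemma}

\begin{proof}
We use Potter's bound \eqref{potter}. It settles the claim when $s$ is bounded below, so let $s$ be small. It also shows that the configurations with some $|x_r|>s^{-L}$ have mass at most $Cs^\theta p_n^lq_n^m$, if $L\ge1$ is large enough.

Cover the remaining region $s<|x_r|\le s^{-L}$ by $O(|\log s|^{l+m})$ dyadic boxes. For any $\delta>0$, the $\prod_r\nu_n$-mass of a box is at most $Cs^{-\delta}p_n^lq_n^m$ times the infimum of $w$ on the box. The region therefore contributes at most $C|\log s|^{l+m}s^{-\delta}p_n^lq_n^m\,v^*_{l,m}(s)$. Under (D), the density of $\prod_r\nu_n$ on the region is at most $Cs^{-\delta}p_n^lq_n^m\,w(x)/\prod_r|x_r|$, so it contributes at most $Cs^{-\delta}p_n^lq_n^m\,v_{l,m}(s)$. Now take $\delta<\vartheta_{l,m}-\theta$.
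\end{proof}

Given $N$, put $K=2N+1$ and $H=K+N$. Note that
\begin{equation}\label{near}
\text{on }G_n\cap\{\bar X_n\in A^{s_n}\},\qquad J_n^t\in A^{Kt}\quad\text{for all }t\ge s_n .
\end{equation}

\begin{lemma}\label{lem:gap}
If a step function $\zeta\in A^{Kt}$ has at most $N$ jumps, then $\zeta^{>s}\in A^s$ for some $s\in\{H^2t,\dots,H^{N+2}t\}$.
\end{lemma}

\begin{proof}
For one of these $N+1$ values of $s$, no jump has modulus in $(s/H,s]$. Then $\|\zeta-\zeta^{>s}\|\le Ns/H$, and $Kt+Ns/H\le s$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\lambda>0$ be small and $s\in[\lambda/2,\lambda]$. Suppose that either
\begin{itemize}
\item[(a)] $c=0$, $h=0$ and $A'=A^{2\lambda}$; or
\item[(b)] $A$ satisfies the cone condition with $c$ and $h$, and $A'=A$.
\end{itemize}
Let $F$ be the set of step functions in $A^s$ all of whose jumps exceed $s$ in modulus. Then, for every type,
\[
\P(\bar X_n\in A')\ge\P(\|\bar X_n-\lambda h\|\le\lambda/10)\;\mu_n^{l,m}\big((1+c\lambda)F\big).
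\]
\end{lemma}

\begin{proof}
Assume $|c|\lambda\le1/2$. In both cases, $(1+c\lambda)\zeta+\xi\in A'$ whenever $\zeta\in F$ and $\|\xi-\lambda h\|\le\lambda/10$. Let $J=J_n^{\lambda/4}$. All jumps of paths in $(1+c\lambda)F$ exceed $\lambda/4$ in modulus. By independence and \eqref{poisson},
\[
\P(\bar X_n\in A')\ge\mu_n^{l,m}\big((1+c\lambda)F\big)\,\P(J=0)\,\P(\|\bar X_n-J-\lambda h\|\le\lambda/10).
\]
Since $h$ is continuous, $\|\bar X_n-\lambda h\|\le\lambda/10$ forces $J=0$. The product of the last two factors is therefore $\P(\|\bar X_n-\lambda h\|\le\lambda/10)$.
\end{proof}

\begin{lemma}\label{lem:supp}
Let $\tau>1$ and let $h\in\D$ be continuous. Suppose that $nV(a_n)\asymp a_n^2$ along a sequence of integers $n\to\infty$. Then $\P(\|X(n\,\cdot)/a_n-h\|\le1/10)$ is bounded below for large $n$ in that sequence.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $nV(a_n)/a_n^2$, $n\nu[a_n,\infty)$ and $n\nu(-\infty,-a_n]$ converge. By Karamata's theorem, the characteristic triplets of $X(n\,\cdot)/a_n$ converge to that of a nondegenerate centered $\tau$-stable process $Z$, which is Brownian if $\tau=2$. Hence the processes converge weakly \citep[Corollary VII.3.6]{JS}. Open uniform balls about $h$ are $J_1$-open. So it suffices to show that $\P(\|Z-h\|<\delta)>0$ for every $\delta>0$ and every Lipschitz $h$.

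As $\tau>1$, the density of $Z(1)$ is positive everywhere. So for some $Q$, both events $\{\|Z\|\le Q,\ \pm Z(1)\in[1,2]\}$ have positive probability. Divide $[0,1]$ into $k$ equal intervals and put $a=k^{-1/\tau}$. For large $k$, the function $h$ varies by at most $a$ on each interval. On each interval, require that $Z$ stay within $Qa$ of its initial value and that its increment have modulus in $[a,2a]$, with sign opposite to the initial sign of $Z-h$. By scaling and independence of increments, this has positive probability. By induction it gives $|Z-h|\le3a$ at the grid points, and so $\|Z-h\|\le(Q+4)a$. Take $k$ large.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Choose $c_0>0$ such that
\[
\vartheta_{l,m}>(\gamma-\I(l,m))/\kappa+2c_0\quad\text{for all }(l,m)\in\LL,
\]
and then $\epsilon>0$ with $\epsilon(c_0+\gamma/\kappa)<\kappa c_0$. Apply Lemma~\ref{lem:dec} with $M=\gamma+1$ and with $N\ge j+k$ for all $(j,k)\in\J$. Note that deleting jumps from a path with type in $\LL$ leaves its type in $\LL$.

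\emph{Step 1: an estimate at each scale.} Let $F_t$ be the set of step functions $\zeta\in A^{Kt}$ such that $\zeta^{>2t}$ has type in $\LL$. We claim that for $l'+m'\le N$ and $s_n\le t\le1$,
\begin{equation}\label{peel}
\mu_n^{l',m'}(F_t;t)\le Cp_n^{l'}q_n^{m'}\,t^{\,c_0+(\gamma-\I(l',m'))/\kappa}.
\end{equation}
Let $\zeta\in F_t$ have type $(l',m')$. Lemma~\ref{lem:gap} gives one of boundedly many values $s\asymp t$, with $s\ge2t$, such that $\zeta^{>s}\in A^s$. The type $(l,m)$ of $\zeta^{>s}$ lies in $\LL$. Bound the mass of these jumps by Lemma~\ref{lem:vol}, and that of the other jumps by \eqref{potter}. The mass for given $s$ and $(l,m)$ is at most
\begin{multline*}
C\mu_n^{l,m}(A^s;s)\,\nu_n(t,\infty)^{l'-l}\,\nu_n(-\infty,-t)^{m'-m}\\
\le Cp_n^{l'}q_n^{m'}\,t^{(\gamma-\I(l,m))/\kappa+2c_0}\;t^{-\alpha(l'-l)-\beta(m'-m)-c_0}.
\end{multline*}
Now \eqref{ka}, applied to $(l'-l,m'-m)$, gives \eqref{peel}.

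\emph{Step 2: finiteness.} Apply \eqref{peel} to a process with exact power tails. It is admissible and satisfies (D), and $\mu_n^{j,k}(\cdot\,;t)=p_n^jq_n^kC_{j,k}(\cdot\,;t)$ for large $n$. A path in $\bar A$ with type $(j,k)\in\J$ whose smallest jump has modulus in $(t,2t]$ lies in $F_t$. Such paths therefore have $C_{j,k}$-measure at most $Ct^{c_0}$. Summing over dyadic $t\le1$ gives $C_{j,k}(\bar A)<\infty$.

\emph{Step 3: convergence for jumps bounded below.} For $\eta,a>0$,
\begin{equation}\label{port}
\begin{aligned}
\limsup_n\,p_n^{-j}q_n^{-k}\mu_n^{j,k}(A^a;\eta)&\le C_{j,k}(A^{2a};\eta),\\
\liminf_n\,p_n^{-j}q_n^{-k}\mu_n^{j,k}(A^{-a};\eta)&\ge C_{j,k}(A^{-2a};\eta).
\end{aligned}
\end{equation}
Indeed, on $\{\min_r|x_r|>\eta\}$ the finite measures $p_n^{-j}q_n^{-k}\prod_r\nu_n$ converge weakly to their power-law counterpart. For fixed $u$, the map $x\mapsto\zeta_{x,u}$ is $\|\cdot\|$-continuous. Apply the portmanteau theorem for each $u$, and then Fatou's lemma.

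\emph{Step 4: the upper bound.} Fix $\eta\in(0,1)$ and split $G_n\cap\{\bar X_n\in A^{s_n}\}$ into three cases. We use \eqref{poisson} and \eqref{near} in each, and the fact that $R_n=n^{-\gamma+o(1)}$.

First suppose that $J_n^{s_n}$ has type in $\LL$. By \eqref{peel} with $t=s_n$, this has probability at most
\[
n^{-\gamma-\kappa c_0+\epsilon(c_0+\gamma/\kappa)+o(1)}=o(R_n).
\]

Next suppose that $J_n^\eta$ has type in $\LL$ but $J_n^{s_n}$ does not. Then for some $t=2^is_n<\eta$, the path $J_n^t$ lies in $F_t$ and has a type $(l',m')\notin\LL$. Sum \eqref{peel} over these $t$. The types in $\J$ contribute at most $C\eta^{c_0}R_n$, with $C$ independent of $\eta$. Every other type has $\I(l',m')>\gamma$. For such a type the bound \eqref{peel} is largest at an endpoint of $[n^{-\kappa},1]$, so the type contributes at most
\[
n^{o(1)}\max\big(n^{-\I(l',m')},\,n^{-\gamma-\kappa c_0}\big)=o(R_n).
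\]

Finally suppose that the type of $J_n^\eta$ is not in $\LL$. Types of cost above $\gamma$ have probability $o(R_n)$. Let the type be $(j,k)\in\J$, and fix $a\in(0,\eta)$. The probability of a further jump of modulus above $a$ is $o(R_n)$. If there is none, then $J_n^\eta=J_n^a\in A^{Ka}$. By \eqref{port}, this has probability at most $(C_{j,k}(A^{2Ka};\eta)+o(1))p_n^jq_n^k$. As $a\downarrow0$, the constant decreases to $C_{j,k}(\bar A;\eta)\le C_{j,k}(\bar A)$.

Letting $\eta\downarrow0$ completes the upper bound.

\emph{Step 5: the lower bound.} Fix $\eta>0$. For large $n$, on $G_n$, the relation $J_n^{s_n}\in A^{-\eta}$ implies $\bar X_n\in A^{-s_n}$. By \eqref{poisson},
\[
\P(\bar X_n\in A^{-s_n})\ge(1-o(1))\sum_{(j,k)\in\J}\mu_n^{j,k}(A^{-\eta};\eta)-O(n^{-M}).
\]
Apply \eqref{port} and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By Theorem~\ref{thm:suff}, (i) implies (ii) and (iii). Suppose that (H$^*$) fails at $(l,m)\in\LL$. We construct a process violating (ii) or (iii). Its L\'evy measure has atoms at the most favorable jump sizes, and its slowly varying part dips at the points where $R_n$ is evaluated.

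\emph{Parameters.} Choose $e_+,e_-\ge0$ such that, with $e_0=e_+l+e_-m$,
\[
e_+j+e_-k\ge e_0+1\quad\text{for all }(j,k)\in\J .
\]
If $\I(l,m)<\gamma$, a multiple of $(\rho\alpha-1,\rho\beta-1)$ works. Otherwise $\J=\{(j,k)\}$ with $l<j$ or $m<k$, and $(1,0)$ or $(0,1)$ works.

To refute (ii), we use case (a) of Lemma~\ref{lem:low} with $\lambda_n=n^{-\kappa}(\log n)^{2/\tau}$. To refute (iii), we use case (b) with $\lambda_n=n^{-\kappa}$, or with $\lambda_n=n^{-\kappa}\sqrt{\log n}$ if $\alpha\wedge\beta=2$.

Since $\theta^*_{l,m}\le(\gamma-\I(l,m))/\kappa$, there are integers $n_i\to\infty$, numbers $s_i\in[\lambda_{n_i}/2,\lambda_{n_i}]$ and $\epsilon_i\to0$, and vectors $x^i$ with $\min_r|x^i_r|>s_i$, such that
\begin{equation}\label{bad}
w(x^i)\,\Leb\{u:\zeta_{x^i,u}\in A^{s_i}\}\ge n_i^{\I(l,m)-\gamma-\epsilon_i}.
\end{equation}
We may assume $\epsilon_i\ge(\log n_i)^{-1/2}$. The Lebesgue measure in \eqref{bad} is at most $1$, so $|x_r^i|\le n_i^L$ for some constant $L\ge1$. Pass to a subsequence for which $n_1$ is large and the windows $\Omega_i=[n_i^{1/(2\tau)},n_i^{\rho+\kappa+L}]$ are disjoint and increasing. Then $\sum_i1/\log n_i<\infty$.

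\emph{The process.} Let $f$ be continuous and equal to $1$ outside the intervals $[n_i^{\rho-\kappa/2},n_i^{\rho+\kappa/2}]$. Let $f(n_i^\rho)=f_i:=n_i^{-2\epsilon_i}$, and let $\log f$ be linear in $\log y$ on either side of $n_i^\rho$ within each interval. The slopes $\pm4\epsilon_i/\kappa$ tend to $0$, so $f$ is slowly varying. Also $f_i\le f\le1$ on $\Omega_i$. Let $\nu^0$ have density $\alpha y^{-\alpha-1}f(y)^{e_+}$ for $y>1$ and $\beta|y|^{-\beta-1}f(|y|)^{e_-}$ for $y<-1$.

The points $z=n_i^\rho(1+c\lambda_{n_i})x^i_r$ have moduli in $\Omega_i$. At each of them add an atom whose mass is the tail of $\nu^0$ beyond $z$, divided by $\log n_i$. Call the resulting measure $\nu$. Since $\sum_i1/\log n_i<\infty$, the tails of $\nu$ are asymptotically equal to those of $\nu^0$, namely to $y^{-\alpha}f(y)^{e_+}$ and $y^{-\beta}f(y)^{e_-}$. Let $X$ be the compound Poisson process with L\'evy measure $\nu$, centered if $\tau>1$. It is admissible.

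\emph{The fluctuations.} We check that $\P(\|\bar X_n-\lambda_nh\|\le\lambda_n/10)$ is bounded below along $(n_i)$. Put $a_n=n^\rho\lambda_n$.

In case (a), the bound $\nu(|z|>y)\le Cy^{-\tau}$ improves the right side of \eqref{kar} to $Cy^{-\tau}\log y$. At $y=a_n$ this is $o(1/n)$. By Doob's $L^2$ inequality, the probability tends to $1$.

In case (b), we have $\nu(|z|>y)\le Cy^{-\alpha\wedge\beta}$ for all $y\ge1$. A matching lower bound holds on $[\sqrt{a_{n_i}},a_{n_i}]$, where $f=1$. Since $V(a)=\int_0^a2y\,\nu(|z|>y)\,dy$, it follows that $n_iV(a_{n_i})\asymp a_{n_i}^2$. Lemma~\ref{lem:supp} applies.

\emph{Conclusion.} In Lemma~\ref{lem:low}, keep only the contribution of the atoms. By \eqref{bad},
\[
\P(\bar X_{n_i}\in A')\ge C^{-1}(\log n_i)^{-l-m}\,n_i^{-\gamma-\epsilon_i}f_i^{e_0},
\qquad\text{while}\qquad R_{n_i}\le Cn_i^{-\gamma}f_i^{e_0+1}.
\]
The ratio is at least $C^{-2}n_i^{\epsilon_i}(\log n_i)^{-l-m}$, which tends to infinity.

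If (H) fails, replace the left side of \eqref{bad} by $v_{l,m}(s_i)$. Choose $L$ so large that configurations with some $|x_r|>n_i^L$ carry at most half of this volume. Use the measure $\nu=\nu^0$, which satisfies (D). On the dilated remaining configurations, $\mu_{n_i}^{l,m}\ge n_i^{-\I(l,m)}f_i^{e_0}\,C_{l,m}$. The dilation changes $C_{l,m}$ by a bounded factor, so the same conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $y=n^\rho r_n=n^{1/2-2\epsilon}$. Since $\alpha,\beta>2$, for small $\epsilon$ there is $d>0$ with $n\nu(|z|>y/2)\le n^{-d}$ for large $n$. So for some $N$, the process $J_n^{r_n/2}$ has at most $N$ jumps with probability $1-O(n^{-M})$.

(a) Let $\sigma_y^2=\mathrm{Var}\,Y(1)$. By Karamata's theorem, $n|b(y)|=o(y)$ and
\[
n(\sigma-\sigma_y)^2\le n(\sigma^2-\sigma_y^2)=o(y^2).
\]
Fix $p>2$. The cumulants of $Y(1)/y$ are bounded in $n$, so Doob's inequality gives $\E\sup_{t\le1}|Y(t)|^p\le Cy^p$. Apply Lemma~\ref{lem:sak} to the increments of $Y$ over unit intervals, and complete the Gaussian sums to a Brownian motion. This can be done independently of $J_n^{r_n}$. Adding the oscillations within the $n$ unit intervals, we obtain a coupling with
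\[
\E\|\bar X_n-W_n\|^p\le Cn\,r_n^p .
\]
Thus $\P(\|\bar X_n-W_n\|\ge\eta_n)\le Cn^{1-p\epsilon}$. Taking $p$ large proves (a).

(b) Write $\eta=\eta_n$ and $\delta=\sigma n^{-\kappa}$. By (a), it suffices to show that
\begin{equation}\label{bdry}
\P(W_n\in A^\eta)\le(1+o(1))\,\P(W_n\in A^{-\eta})+O(n^{-M}).
\end{equation}
The last display of the theorem then follows from \eqref{poisson}.

Choose a smooth $h_1\in\D$ with $\|h_1-h\|\le1/2$, and put $\hat J=(1+c\eta)J_n^{r_n}$. Suppose that $\|W_n-\xi\|<\eta$ for some $\xi\in A$, and that $\|B\|\le n^{\kappa/2}$. For large $n$, the path $\hat J+\delta B+\eta h_1$ is then within $2\eta$ of $(1+c\eta)\xi+\eta h\in A^{-4\eta}$. Therefore
\[
\P(W_n\in A^\eta)\le\P(\hat J+\delta B+\eta h_1\in A^{-2\eta})+O(n^{-M}).
\]

We remove the shift and the dilation in turn. The shift of $B$ is $\sigma^{-1}n^{-\epsilon}h_1$. Its Cameron--Martin density has bounded second moment and equals $1+o(1)$ uniformly on $\{|\int h_1'\,dB|\le n^{\epsilon/2}\}$. The complement of this event has probability $O(n^{-2M})$. By the Cauchy--Schwarz inequality, removing the shift costs a factor $1+o(1)$ and an error $O(n^{-M})$.

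The jumps of $\hat J$ exceed $r_n/2$ in modulus. By the uniform convergence theorem for the density of $\nu$, their intensity is at most $(1+o(1))\nu_n$. By \eqref{poisson}, $\P(\hat J\in F)\le(1+o(1))\P(J_n^{r_n/2}\in F)$ uniformly over sets $F$ of paths with at most $N$ jumps. Hence
\[
\P(W_n\in A^\eta)\le(1+o(1))\,\P(J_n^{r_n/2}+\delta B\in A^{-2\eta})+O(n^{-M}).
\]
Finally, $\|J_n^{r_n/2}-J_n^{r_n}\|\le Nr_n<\eta$ with probability $1-O(n^{-M})$. This gives \eqref{bdry}.
\end{proof}

\subsection{Proofs of Section~\ref{sec:impl}}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
The process enters the proof of Theorem~\ref{thm:suff} only through \eqref{poisson} and Lemma~\ref{lem:dec}. For $\tilde S_n$, the exponential factor in \eqref{poisson} becomes $(1-\nu_n(|x|>t)/n)^{n-l-m}$, and the jump times must lie in distinct intervals $((i-1)/n,i/n)$. The upper bounds are unaffected. The excluded times have Lebesgue measure $O(1/n)$, so the lower bound changes by $o(R_n)$. Lemma~\ref{lem:dec} also holds, with $b(y)$ the truncated mean. Indeed, by $1+z\le e^z$, the moment generating function of a truncated step is at most its compound Poisson counterpart.

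For Theorem~\ref{thm:exact}, replace each step of modulus above $y$ by an independent step conditioned to have modulus at most $y$. Outside an event of probability $O(n^{-M})$, this changes the small-step part of $\tilde S_n$ by at most $Nr_n$. The resulting walk is independent of the large steps. Its mean and variance obey the estimates used in (a), and Lemma~\ref{lem:sak} applies directly. Part (b) is unchanged, since the dilation does not move jump times.

Finally, the proof of Theorem~\ref{thm:suff} uses only two properties of the neighborhoods: they increase with $s$, and a perturbation of norm $t$ maps the $s$-neighborhood into the $(s+t)$-neighborhood. Both hold for $A^{(s)}$. Also $\tilde S_n=\bar S_n\circ\psi$ for a time change $\psi$ that moves points by at most $1/n\le s_n^{1/\kappa}$. So $\bar S_n\in A$ implies $\tilde S_n\in A^{(s_n)}$, and likewise for $A^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
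Let $s_n=n^{-\kappa+\epsilon}$. By \eqref{near} and Lemma~\ref{lem:gap},
\[
\P(\bar X_n\in A^{s_n})\le\sum_{i=2}^{N+2}\sum_{l+m\le N}\mu_n^{l,m}(A^{H^is_n};H^is_n)+O(n^{-M}).
\]
By Lemma~\ref{lem:vol}, each term decays with exponent at least
\[
\I(l,m)+(\kappa-\epsilon)\vartheta_{l,m}\ge(1-\epsilon/\kappa)\big(\I(l,m)+\kappa\vartheta_{l,m}\big).
\]
Letting $M\to\infty$ and then $\epsilon\downarrow0$ gives all the upper bounds.

For the lower bounds, assume (D) and fix a type with $\theta_{l,m}<\infty$. For the neighborhoods, use Lemma~\ref{lem:low}(a) with $\lambda_n=n^{-\kappa+\epsilon}/2$. Under the cone condition, use Lemma~\ref{lem:low}(b) with $\lambda_n=a_n/n^\rho$, where $nV(a_n)=a_n^2$. This sequence is regularly varying with index $-\kappa$, because $V$ is regularly varying with index $2-\tau$. The first factor in Lemma~\ref{lem:low} is bounded below, by Lemma~\ref{lem:dec} (with $\epsilon/2$) and Lemma~\ref{lem:supp} respectively.

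Take $s_i\downarrow0$ with $v_{l,m}(s_i)=s_i^{\theta_{l,m}+o(1)}$, and $n_i$ with $s_i\in[\lambda_{n_i}/2,\lambda_{n_i}]$. For large $L$, discarding the configurations with some $|x_r|>n_i^L$ removes at most half of this volume. On the dilated remaining configurations, (D) gives $\mu_{n_i}^{l,m}\ge n_i^{-\I(l,m)-o(1)}C_{l,m}$. Thus
\[
\P(\bar X_{n_i}\in A')\ge n_i^{-\I(l,m)-o(1)}\lambda_{n_i}^{\theta_{l,m}} .
\]
This proves the lower bounds. If the $\liminf$ defining $\theta_{l,m}$ is a limit, we may use every $n$, with $s=\lambda_n$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Truncated Sums at Integer Levels}\label{sec:trunc}

Let $Z_i$ be the steps of a random walk as in Section~\ref{sec:impl}, and assume that their law has a regularly varying density near $\pm\infty$. Put $T_n=\sum_{i\le n}Z_i1\{|Z_i|\le n^\rho\}$ and fix an integer $j\ge1$.

\begin{corollary}\label{cor:trunc}
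If $j\kappa>\rho\alpha-1$, then
\[
\P(T_n>jn^\rho)\sim\frac{(\alpha p_n)^{j+1}}{(j+1)!}\int_{(0,1]^{j+1}}1\Big\{\sum_rx_r>j\Big\}\prod_rx_r^{-\alpha-1}\,dx .
\]
If $j\kappa<\rho\alpha-1$ and $\alpha,\beta>2$, then
\[
\P(T_n>jn^\rho)\sim\frac{(\alpha\sigma n^{-\kappa}p_n)^j}{(j!)^2}\,\E\big[B(1)_+^j\big].
\]
\end{corollary}

\citet{Chak} proved the first formula for $\alpha<j/(j+2)$ and the second for $\alpha\ge j$, for more general thresholds, and left the range between open. Take $\beta=\alpha$. For power thresholds, the corollary covers that whole range, apart from the equality $j\kappa=\rho\alpha-1$. If $\alpha\le2$, the first formula holds for all $\alpha<j$. If $2<\alpha<j$, there is a phase transition at $\rho=(j-2)/(2(j-\alpha))$.

\begin{proof}
Let $A$ be the convex body of paths with $\xi(1)>j$ and all jumps of modulus at most $1$. We first show that $\P(T_n>jn^\rho)\sim\P(\tilde S_n\in A)$. Replacing a discarded step by a step in $[0,n^\rho]$ does not decrease the sum, and such a step has probability at least some $c_1>0$. Summing over the sets of discarded steps gives
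\[
\P(\tilde S_n\in A)\le\P(T_n>jn^\rho)\le e^{(p_n+q_n)/c_1}\,\P(\tilde S_n\in A).
\]

For small $s$, a step function in $A^s$ has at least $j$ upward jumps. If it has exactly $j$, each is within $(2j+1)s$ of $1$. Hence $\theta_{l,m}=\infty$ for $l<j$, and $\theta_{j,m}\ge j-\beta m$. By \eqref{ka}, condition (H) holds for $\J=\{(j+1,0)\}$ when $j\kappa>\rho\alpha-1$. Since $C_{j+1,0}(\bar A\setminus A^\circ)=0$, Theorem~\ref{thm:rw} gives the first formula.

For the second we evaluate $\P(W_n\in A)$. We may assume that $\|B\|\le n^\epsilon$ and that $W_n$ has at most $N$ jumps. Near $1$, the density of $\nu_n$ is asymptotic to $\alpha p_n$. With $\delta=\sigma n^{-\kappa}$, type $(j,0)$ therefore contributes
\[
(1+o(1))\frac{(\alpha p_n)^j}{j!}\,\E\,\Leb\Big\{y\in\mathbb R_+^j:\sum_ry_r<\delta B(1)\Big\}\sim\frac{(\alpha p_n\delta)^j}{(j!)^2}\,\E\big[B(1)_+^j\big].
\]

It remains to bound the other types. Suppose that the $(j+1)$th largest upward jump lies in $(t,2t]$, where $t\in[r_n,1]$ runs over a dyadic sequence. The $j$ largest then lie within $Ct'$ of $1$, where $t'=t\vee n^{-\kappa+\epsilon}$. This has probability at most
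\begin{equation}\label{extra}
Cp_n^j\,(t')^j\,\nu_n(t,\infty)\le n^{o(1)}p_n^{j+1}(t')^j\,t^{-\alpha}.
\end{equation}
The right side is log-convex in $\log t$, so it suffices to check the endpoints. At $t=1$ it is $n^{o(1)}p_n^j\,n^{1-\rho\alpha}$. At $t=r_n$ it is $p_n^j\,n^{-j\kappa+1-\alpha/2+O(\epsilon)}$. For small $\epsilon$, both are smaller than $p_n^jn^{-j\kappa}$ by a power of $n$, which absorbs the sum over $t$. Similarly, the types $(j,m)$ with $m\ge1$ contribute at most $p_n^j\,n^{-j\kappa+1-\beta/2+O(\epsilon)}$. Theorems~\ref{thm:exact}(b) and~\ref{thm:rw} complete the proof.
\end{proof}

\subsection{A Critical Corridor}

Let $\rho=1$ and $\alpha,\beta>1$. Fix an integer $j\ge1$, put $\phi=j+\frac12$, and consider the convex body
\[
A=\{\xi:|\xi(t)-\phi t|\le\tfrac12\text{ for all }t\in[0,1]\}.
\]
It contains exactly one step function with $j$ jumps, namely the one with unit jumps at the times $\bar u_i=(i-\frac12)/\phi$. So \eqref{rbz} with $j$ jumps gives only the constant $0$, and the theorem of \citet{RBZ} does not apply with $j+1$ jumps.

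\begin{corollary}
We have $C_{j+1,0}(A)>0$. The relation
\[
\P(\bar X_n\in A)\sim C_{j+1,0}(A)\,(n\nu[n,\infty))^{j+1},\qquad C_{j+1,0}(A)<\infty,
\]
holds for all admissible $X$ if and only if $\alpha-1<j\kappa$. It holds for all admissible $X$ satisfying \emph{(D)} if and only if $\alpha-1<2j\kappa$. If $\alpha>j+1$, $\beta>2$ and $\nu$ has a regularly varying density near $\pm\infty$, then
\[
\P(\bar X_n\in A)\sim\frac1{2\,j!}\left(\frac{\alpha\sigma^2\,\nu[n,\infty)}{2j+1}\right)^{j}.
\]
\end{corollary}

\begin{proof}
Let $\zeta\in A^s$ be a step function, with $s$ small. Its upward jumps are smaller than $1+2s$, and $\zeta(1)>j-s$. So it has at least $j$ upward jumps. Suppose it has exactly $j$. Then each is $1+O(s)$, and the downward jumps total $O(s)$. Each upward jump must start within $O(s)$ of the lower boundary, so the $i$th occurs at time $\bar u_i+O(s)$. Conversely, every path of type $(j,0)$ whose jump sizes and times are within a small multiple of $s$ of these values lies in $A^s$. Hence the codimensions are infinite for $l<j$, and
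\[
\theta^*_{j,m}\ge j-\beta m,\qquad\theta_{j,m}\ge2j-\beta m,
\]
with equality for $m=0$. By \eqref{ka}, for $\J=\{(j+1,0)\}$, condition (H$^*$) reads $\alpha-1<j\kappa$ and (H) reads $\alpha-1<2j\kappa$.

Almost no step function touches the boundary of the corridor, so $C_{j+1,0}(\bar A\setminus A^\circ)=0$. The path with $j+1$ jumps of size $\phi/(j+1)$ at the times $(i-\frac12)/(j+1)$ stays strictly inside, so $C_{j+1,0}(A)>0$. Theorems~\ref{thm:suff} and~\ref{thm:nec} now give both equivalences.

For the last formula we use Theorem~\ref{thm:exact}(b), with $\kappa=1/2$ and $\delta=\sigma n^{-1/2}$. The types other than $(j,0)$ are negligible as in Section~\ref{sec:trunc}: the bound \eqref{extra} holds with $(t')^{2j}$ in place of $(t')^j$, and $\alpha-1>j$. For type $(j,0)$, order the jumps by time and write $x_i=1-\delta y_i$ and $u_i=\bar u_i+\delta z_i/\phi$. If the path lies in $A$, then $|y_i|,|z_i|\le C\|B\|$. As $\delta\to0$, the constraints just before and just after each jump, and at time $1$, become
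\[
0\le B(\bar u_i)-z_i-\sum_{r<i}y_r\le y_i\quad(1\le i\le j),\qquad\sum_ry_r\le B(1).
\]
When these inequalities are strict, the path stays in the corridor for small $\delta$, because $B$ is continuous and $\phi>0$. The region they define has volume $B(1)_+^{2j}/(2j)!$, whose expectation is $1/(2^{j+1}j!)$. By dominated convergence, type $(j,0)$ contributes $(1+o(1))(\alpha p_n\delta^2/\phi)^j/(2^{j+1}j!)$. This is the stated formula.
\end{proof}

\appendix
\section{Inequalities}

\begin{lemma}[Potter's bound; {\citealp[Theorem 1.5.6]{BGT}}]
For every $\delta>0$, all large $n$ and all $x\ge n^{-\kappa}$,
\begin{equation}\label{potter}
\nu_n[x,\infty)\le2p_n\,x^{-\alpha}\max(x^\delta,x^{-\delta}).
\end{equation}
The same bound holds for $\nu_n(-\infty,-x]$, with $q_n$ and $\beta$.
\end{lemma}

\begin{lemma}[\citealp{Sak}]\label{lem:sak}
Let $p>2$, and let $\xi_1,\dots,\xi_n$ be independent centered random variables with finite $p$th moments. They can be constructed on one probability space with independent centered Gaussian variables $\xi_i'$ of the same variances, so that
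\[
\E\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-\xi_i')\Big|^p\le C_p\sum_{i\le n}\E|\xi_i|^p,
\]
where $C_p$ depends only on $p$.
\end{lemma}

\end{document}
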